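\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\real}{\mathbb{R}}

\title{The exact cost of a space-time trend in estimating\\ the extreme value index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a common extreme value index $\gamma>-1/2$ can be estimated when the location and scale of the upper tail follow unknown H\"older trends, unrelated across stations. The tails need not be proportional and the endpoints may move. Apart from boundary cases, we obtain the local asymptotic minimax risk, with its exact constant, for one station or many independent ones. It is a step function of the smoothness. The first step is the stationary variance $(1+\gamma)^2$, and the further steps multiply it by factors $(1+1/(r\gamma))^2$, $r=2,3,\ldots$. The stationary rate is lost only if $\gamma\le0$, below explicit thresholds. The bound is attained by pooling locally rescaled excesses. This method also gives confidence intervals for a growing number of stations with unspecified spatial dependence, and a test that $\gamma$ is constant in time.
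\end{abstract}

\noindent{\scriptsize\textbf{MSC2020 SUBJECT CLASSIFICATIONS:}} Primary 62G32, 62G20, 62C20; secondary 62G05, 62G10.

\section{Introduction}

Far in the tail, a distribution in a max-domain of attraction is described by a location $\mu$, a scale $\sigma$ and an extreme value index $\gamma$:
\begin{equation}\label{gp}
1-F(x)\approx H_\gamma\Bigl(\frac{x-\mu}{\sigma}\Bigr),\qquad H_\gamma(x):=(1+\gamma x)_+^{-1/\gamma}.
\end{equation}
Here and below, formulas are read as their limits when $\gamma=0$. For environmental records it is customary to keep $\gamma$ fixed and to let $\mu$ and $\sigma$ change with time and place (Davison and Smith, 1990; Chavez-Demoulin and Davison, 2005).

Einmahl, Ferreira, de Haan, Neves and Zhou (2022), building on Einmahl, de Haan and Zhou (2016), proved that $\gamma$ can be estimated at the usual rate from the pooled observations of several dependent stations. They require all tails to be proportional; the factor is called the scedasis. Two tails of the form \eqref{gp} are proportional precisely when they share the value of
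\[
\tau:=\sigma-\gamma\mu .
\]
For $\gamma<0$ this fixes the right endpoint, which excludes a warming trend in temperature. For $\gamma=0$ it fixes the scale, which excludes an intensification of rainfall by a constant percentage. We ask what can be learned about $\gamma$ without this restriction.

Let $X_{i,j}$ be the observation on day $i\le n$ at station $j\le m$. Suppose that \eqref{gp} applies to the upper fraction $k/n$ of each distribution, so that there are about $k$ tail observations per station and $K:=mk$ in total. Each station has its own functions $\mu_j$ and $\sigma_j$ of $i/n$, which are H\"older with exponent $\beta\le1$. Between two successive tail observations $\tau$ can move by $k^{-\beta}$, whereas the excesses are of size $(n/k)^\gamma$. The ratio
\[
k^{-\beta}(k/n)^\gamma=K^{-\zeta+o(1)}
\]
turns out to govern the problem. We show that the smallest achievable limit of $K\,E(\hat\gamma-\gamma)^2$ is
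\begin{equation}\label{V}
V(\gamma):=(1+\gamma)^2\prod_{r\ge2:\ 2r\zeta<1,\ 2r\gamma>-1}\Bigl(1+\frac1{r\gamma}\Bigr)^2\quad\text{if }\zeta>0,
\qquad V(\gamma):=\infty\quad\text{if }\zeta<0.
\end{equation}
The product is over integers, and its factors are infinite when $\gamma=0$. Our contributions are the following.
\begin{enumerate}
\item We construct an estimator that attains \eqref{V} without estimating the trend. In particular, an unknown trend costs nothing when $\zeta>1/4$.
\item We prove that no estimator does better, even if the excesses are exactly generalized Pareto.
\item We prove a studentized central limit theorem for a growing number of stations. The spatial dependence is unspecified and may change over time.
\item We obtain a test for the constancy of $\gamma$ that remains valid under such trends.
\end{enumerate}

For stationary data, $(1+\gamma)^2$ is the asymptotic variance of the maximum likelihood estimator (Smith, 1987); see Drees (2001) for minimax theory. The scedasis model has been extended to serial dependence (B\"ucher and Jennessen, 2024), changing tail copulas (Hu and Hou, to appear) and censoring (Bladt and Henningsen, 2026). For $\gamma>0$ there are results under wider heterogeneity (Einmahl and He, 2023), for regression residuals (Girard, Stupfler and Usseglio-Carleve, 2021), for a time-varying index (de Haan and Zhou, 2021) and for many stations (Chen and Zhou, 2026). Local smoothing (Hall and Tajvidi, 2000; Daouia, Gardes and Girard, 2013) allows either sign of $\gamma$, but converges at a slower, nonparametric rate. We know of no earlier determination of the minimax risk under an unknown trend.

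Several ingredients have precedents. Location-scale invariant functions of top order statistics are used by M\"uller and Wang (2017) and Oorschot, Segers and Zhou (2023), and averages over short time blocks by de Haan and Zhou (2021). Estimating functions that are orthogonal to higher derivatives in a nuisance parameter appear in Waterman and Lindsay (1996). Factors like those in \eqref{V} are familiar from bias reduction (Feuerverger and Hall, 1999). The exponent $1/4$, and the device of hiding a rough function between design points, are known from variance estimation in regression (Wang et al., 2008; Shen et al., 2020).

Section 2 states the conditions and the theorems, Section 3 applies them to some trend models, and Section 4 contains the proofs.

\section{Results}

Write $p:=k/n$, $a_n:=p^{-\gamma}$ and $b_n:=(p^{-\gamma}-1)/\gamma$. Fix $\beta\in(0,1]$, $L>0$ and sequences $k$, $m$, $A_n\ge0$ and $\omega_n$. The distributions and the trend functions may depend on $n$. The following conditions are in force.
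\begin{itemize}
\item[\textbf{(i)}] Independence in time. The vectors $(X_{i,1},\ldots,X_{i,m})$, $i=1,\ldots,n$, are independent and have continuous marginal distribution functions.
\item[\textbf{(ii)}] Trend. For each $j$ there are functions $\mu_j$ and $\sigma_j>0$ such that, for all $t,t'\in[0,1]$,
\[
|\mu_j(t)-\mu_j(t')|+|\sigma_j(t)-\sigma_j(t')|\le L\,\sigma_j(t)\,|t-t'|^\beta .
\]
\item[\textbf{(iii)}] Tail approximation. With $u_{i,j}:=\mu_j(i/n)+\sigma_j(i/n)b_n$ and $a_{i,j}:=\sigma_j(i/n)a_n$,
\[
\Bigl|\frac{P(X_{i,j}>u_{i,j})}{p}-1\Bigr|\le\omega_n,\qquad
\sup_{x\ge0}\bigl|P(X_{i,j}>u_{i,j}+a_{i,j}x\mid X_{i,j}>u_{i,j})-H_\gamma(x)\bigr|\le A_n .
\]
\item[\textbf{(iv)}] The sequences. We have $k=n^{\kappa+o(1)}$ and $m=n^{\nu+o(1)}$ for some $\kappa\in(0,1)$ and $\nu\ge0$. Further, $\sqrt K A_n\log^2n\to0$ and $1/\log n\le\omega_n\to0$.
\end{itemize}
Nothing is assumed below the thresholds $u_{i,j}$. The exponent in \eqref{V} is
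\[
\zeta=\zeta(\gamma):=\frac{\beta\kappa+\gamma(1-\kappa)}{\kappa+\nu}.
\]

We first describe the estimator. Fix $\eps\in(0,1)$ and let $R:=\lceil\log^2n\rceil$. Cut the days into $N$ consecutive blocks of length $\lceil(1+\eps)R/p\rceil$ and discard the remainder, so that $NR\sim k/(1+\eps)$. In block $l$ at station $j$, let $Y_1,\ldots,Y_R$ be the excesses of the $R$ largest observations over the next largest. We divide them by their geometric mean and define, for a function $g$,
\[
Z_{l,j}[g]:=\sum_{i=1}^Rg\Bigl(\log Y_i-\frac1R\sum_{i'=1}^R\log Y_{i'}\Bigr).
\]

The function $g$ is calibrated on generalized Pareto samples. Under $E_\theta$, let $W,W_1,W_2,\ldots$ be logarithms of independent variables with survival function $H_\theta$, and put
\[
\xi_R:=W_1-\frac1R\sum_{i=1}^RW_i,\qquad \xi_\infty:=W_1-E_\theta W_1 .
\]
Let $\Gamma\subset(-1/2,\infty)$ be a compact interval and let $J\ge1$. Consider functions $g_{\theta,R}=\sum_q\alpha_{q,R}(\theta)\phi_q$, defined for $\theta\in\Gamma$ and for all large $R$ including $R=\infty$. Here the $\phi_q$ are finitely many fixed functions in $C_c^\infty(\real)$, and $\alpha_{q,R}\to\alpha_{q,\infty}$ in $C^1(\Gamma)$. We call this family a \emph{system of order $J$ on $\Gamma$} if
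\begin{equation}\label{orth}
E_\theta\, g^{(r)}_{\theta,R}(\xi_R)=0,\qquad r=0,1,\ldots,J,
\end{equation}
and if $D(\theta,\gamma):=\partial_\theta E_\gamma\, g_{\theta,\infty}(\xi_\infty)$ is negative on $\Gamma^2$. Its variance function is
\[
v(\gamma):=E_\gamma\, g_{\gamma,\infty}^2(\xi_\infty)\big/D(\gamma,\gamma)^2 .
\]
Given a system, put
\[
B_l(\theta):=\frac1{mR}\sum_{j=1}^mZ_{l,j}[g_{\theta,R}],\qquad \Psi(\theta):=\frac1N\sum_{l=1}^NB_l(\theta).
\]
The estimator $\hat\gamma$ is the smallest zero of $\Psi$ in $\Gamma$, or the midpoint of $\Gamma$ if there is none. Finally, let
\[
s_n^2:=\frac{\Var\Psi(\gamma)}{D(\gamma,\gamma)^2},\qquad
\hat s_n^2:=\frac{\sum_lB_l(\hat\gamma)^2}{N^2\Psi'(\hat\gamma)^2},\qquad
d_n:=\Bigl(\frac Rk\Bigr)^{\beta}p^\gamma,\qquad
e_n:=d_n^{J+1}+RA_n+\frac1K .
\]

\begin{thm}\label{T:est}
Take a system of order $J$ on $\Gamma$, and a compact subset $\Gamma'$ of the interior of $\Gamma$ on which $\zeta>0$. The following holds uniformly over $\gamma\in\Gamma'$ and over all laws satisfying (i)--(iii).
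\begin{description}
\item[a)] $E(\hat\gamma-\gamma)^2\le(1+o(1))s_n^2+O(e_n^2)$.
\item[b)] For any spatial dependence, $ks_n^2\le(1+\eps)v(\gamma)+o(1)$. For independent stations, $Ks_n^2=(1+\eps)v(\gamma)+o(1)$.
\item[c)] Along any sequence of laws with $e_n+1/N=o(s_n)$, we have $(\hat\gamma-\gamma)/\hat s_n\stackrel d\to N(0,1)$.
\end{description}
\end{thm}

Since $d_n=K^{-\zeta+o(1)}$, we have $e_n=o(K^{-1/2})$ as soon as $2(J+1)\zeta>1$. The partial sums of the $B_l$ provide a Kolmogorov--Smirnov test of the hypothesis that the index at a given station does not change.

\begin{cor}\label{C:test}
In Theorem \ref{T:est}, let $m=1$, let $\gamma$ be fixed and suppose $2(J+1)\zeta>1$. Then the process
\[
\Bigl(\sum_{l=1}^NB_l(\hat\gamma)^2\Bigr)^{-1/2}\sum_{l\le Nt}B_l(\hat\gamma),\qquad 0\le t\le1,
\]
converges weakly to a Brownian bridge.
\end{cor}

Next we show that systems exist and bound their variance. Define
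\[
V_J(\gamma):=(1+\gamma)^2\prod_{2\le r\le J:\ 2r\gamma>-1}\Bigl(1+\frac1{r\gamma}\Bigr)^2 .
\]

\begin{thm}\label{T:sys}
Let $\gamma>-1/2$ and $J\ge1$, with $J=1$ if $\gamma=0$. For every $\eps>0$ there is a system of order $J$, on an interval centred at $\gamma$, with $v(\gamma)\le(1+\eps)V_J(\gamma)$.
\end{thm}

We come to the main result. Let $\mathcal P_n(\gamma)$ be the set of laws that satisfy (i)--(iii) and have independent stations; the case $m=1$ is included. Call $\gamma$ \emph{critical} if $\zeta=0$, or if $2r\zeta=1$ for an integer $r\ge2$ with $2r\gamma>-1$.

\begin{thm}\label{T:main}
Let $V$ be given by \eqref{V}.
\begin{description}
\item[a) Lower bound]\mbox{}\\
If $\gamma_0>-1/2$ and $\zeta(\gamma_0)\ne0$, then for every $\eps>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\gamma}\ \sup_{|\gamma-\gamma_0|\le\eps}\ \sup_{P\in\mathcal P_n(\gamma)}K\,E_P(\tilde\gamma-\gamma)^2\ \ge\ V(\gamma_0),
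\]
where the infimum is over all estimators.
\item[b) Upper bound]\mbox{}\\
Let $\Gamma_0\subset(-1/2,\infty)$ be a compact set without critical points on which $V$ is finite. There is one sequence of estimators $\gamma_n^*$ such that
\[
\limsup_{n\to\infty}\ \sup_{\gamma\in\Gamma_0}\ \sup_{P\in\mathcal P_n(\gamma)}\frac{K\,E_P(\gamma_n^*-\gamma)^2}{V(\gamma)}\ \le\ 1 .
\]
\end{description}
\end{thm}

\begin{rem}
The three domains of attraction behave differently. For fixed $m$, the rate $\sqrt k$ is attainable near $\gamma$ if $\beta>\beta^*$, and is not attainable if $\beta<\beta^*$, where
\[
\beta^*=0\quad(\gamma>0),\qquad \beta^*=\tfrac14\quad(\gamma=0),\qquad \beta^*=|\gamma|\,\frac{1-\kappa}{\kappa}\quad(\gamma<0).
\]
The jump at zero reflects the fact that a gamma mixture of exponential laws is generalized Pareto. For $\gamma\ne0$, small fluctuations of the scale distort the tail in a way that differs from a change of $\gamma$, and \eqref{orth} filters this distortion out.
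\end{rem}

\begin{rem}
We do not determine the risk at critical points, the optimal rate when $V=\infty$, or the optimal constant for a given non-trivial spatial dependence. Trends smoother than Lipschitz are covered by the upper bound with $\beta=1$. The lower bound uses the absence of assumptions below the thresholds.
\end{rem}

\section{Application}

Suppose that $X_{i,j}=\mu_j(i/n)+\sigma_j(i/n)X^0_{i,j}$, with $\mu_j$ and $\sigma_j$ as in (ii), and that
\[
P(X^0_{i,j}>x)=H_\gamma(x)\bigl\{1+O(H_\gamma(x)^{-\rho})\bigr\}
\]
uniformly in $i$ and $j$, for some $\rho<0$. Then (iii) holds with $A_n=O(p^{-\rho})$. A scedasis $c$ that is H\"older and bounded away from zero is covered as well, because $cH_\gamma(x)=H_\gamma((x-\mu)/\sigma)$ for $\sigma=c^\gamma$ and $\mu=(c^\gamma-1)/\gamma$.

Ordinary pooling can fail in this model. Take $\gamma<0$, generalized Pareto $X^0_{i,j}$, $\sigma_j=1$ and the linear trend $\mu_j(t)=t$. Near its endpoint $x^*$, the average survival function $\int_0^1H_\gamma(x-t)\,dt$ is a constant multiple of $(x^*-x)^{1-1/\gamma}$. The pooled sample therefore has index $\gamma/(1-\gamma)$ instead of $\gamma$. Yet for fixed $m$ and $\kappa\ge2/5$ we have $\zeta>1/4$, so by Theorem \ref{T:main} the true index can be estimated as precisely as without a trend.

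To illustrate the steps, take $m$ fixed and $\kappa=2/3$, so that $\zeta=\beta+\gamma/2$.
\begin{center}
\begin{tabular}{c|lll}
$\gamma$ & \multicolumn{3}{c}{$V(\gamma)$}\\ \hline
$-0.2$ & $0.64$ for $\beta>0.35$ & $1.44$ for $0.1<\beta<0.35$ & $\infty$ for $\beta<0.1$\\
$0$ & $1$ for $\beta>0.25$ & $\infty$ for $\beta<0.25$ & \\
$0.1$ & $1.21$ for $\beta>0.2$ & $43.56$ for $7/60<\beta<0.2$ & $817.96$ for $0.075<\beta<7/60$
\end{tabular}
\end{center}

The second step is high when $\gamma$ is near zero, as it is for the German rainfall data of Einmahl et al.\ (2022). It also limits the gain from a large network. At $\gamma=0$, independent stations deliver the rate $\sqrt{mk}$ if $m$ grows like a power of $k$ smaller than $4\beta-1$, and they cannot deliver it if the power is larger.

\section{Proofs}

The letters $c$ and $C$ denote positive constants that do not depend on $n$. Represent $W_i=\log\{(U_i^{-\theta}-1)/\theta\}$ with $U_i$ uniform on $(0,1)$. As $e^{W_i}=\int_0^{-\log U_i}e^{\theta y}dy$, we have $0\le\partial_\theta W_i\le-\log U_i$. So $W_i$ and $\partial_\theta W_i$ have all moments, bounded on compact sets of $\theta$. Hence $\xi_R-\xi_\infty$ and its derivative in $\theta$ are $O(R^{-1/2})$ in $L^4$. It follows that, for $\phi\in C_c^\infty(\real)$,
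\begin{equation}\label{C1}
E_\theta\phi(\xi_R)\to E_\theta\phi(\xi_\infty)\quad\text{in }C^1(\Gamma),\qquad R\to\infty .
\end{equation}
The functions $D$ and $v$ are continuous. The next lemma describes a single block.

\begin{lem}\label{L:block}
In the setting of Theorem \ref{T:est}, for $\phi\in C_c^\infty(\real)$ and uniformly in $l$ and $j$,
\begin{align}
R^{-1}EZ_{l,j}[\phi]&=E_\gamma\phi(\xi_\infty)+o(1),\label{b1}\\
R^{-1}EZ_{l,j}[g_{\gamma,R}]&=O(e_n),\label{b2}\\
R^{-1}\Var Z_{l,j}[g_{\gamma,R}]&=E_\gamma\, g^2_{\gamma,\infty}(\xi_\infty)+o(1).\label{b3}
\end{align}
\end{lem}

\begin{proof}
Let $i_0$ be the first day of the block and write $u:=u_{i_0,j}$ and $a:=a_{i_0,j}$. The block spans a time interval of length $O(R/k)$, and $|b_n|/a_n\le(1\vee p^\gamma)\log(1/p)$. Thus (ii) and $\zeta>0$ give $a_{i,j}/a\to1$ and $(u_{i,j}-u)/a\to0$, uniformly over the block. Since $a_n-\gamma b_n=1$, we have
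\begin{equation}\label{tau}
\tau_i:=a_{i,j}-\gamma u_{i,j}=\sigma_j(i/n)-\gamma\mu_j(i/n),\qquad |\tau_i-\tau_{i_0}|\le Ca\,d_n .
\end{equation}

Define $0<x_1<x_2$ by $H_\gamma(x_1)=(1+\eps/2)/(1+\eps)$ and $H_\gamma(x_2)=1/4$. By (iii), the expected number of observations in the block above $u+ax_1$ is $(1+\eps/2+o(1))R$. Above $u+ax_2$ it is at most $(1/2+o(1))R$. Let $X^*$ be the $(R+1)$-th largest observation. By Chernoff's bound, the event
\[
G:=\{u+ax_1<X^*\le u+ax_2\}
\]
fails with probability at most $2e^{-cR}$, which tends to zero faster than any power of $1/n$. All statistics in the lemma are bounded by $CR$, so we may work on $G$.

Condition on $X^*$ and on the set of days with $X_{i,j}>X^*$. The observations on these days are then independent, and each has its own law conditioned to exceed $X^*$. On $G$, for large $n$, we have $X^*\ge u_{i,j}$ and $H_\gamma((X^*-u_{i,j})/a_{i,j})\ge1/5$. Now use (iii) and the identity $H_\gamma(x+y)=H_\gamma(x)H_\gamma(y/(1+\gamma x))$. They show that the excess on day $i$ is within Kolmogorov distance $CA_n$ of the generalized Pareto law with scale $\tau_i+\gamma X^*$. The ratio $(\tau_{i_0}+\gamma X^*)/a$ lies between $1$ and $4^\gamma$. So by \eqref{tau} these scales equal a common factor times $e^{\delta_i}$, with $|\delta_i|\le Cd_n$. The common factor cancels in $Z_{l,j}$.

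The function $\phi(w_i-\bar w)$ of $(w_1,\ldots,w_R)$, and any product of two such functions, has total variation at most $C$ in each coordinate. Replacing the $R$ laws by the exact generalized Pareto laws, one at a time, thus changes its expectation by $O(RA_n)$. Consequently we may replace $Z_{l,j}[\phi]$ by
\[
\sum_{i=1}^R\phi(W_i-\bar W+\delta_i-\bar\delta),
\]
at a cost of $O(R^2A_n)$ in the mean and $O(R^3A_n)=o(1)$ in the second moment. This gives \eqref{b1}. A Taylor expansion of order $J$ in $\delta_i-\bar\delta$, together with \eqref{orth}, gives \eqref{b2}.

For \eqref{b3} write $g:=g_{\gamma,R}$ and centre the $W_i$. Deleting the $\delta_i$ changes the sum by $O(Rd_n)=o(1)$. Next,
\[
\sum_ig(W_i-\bar W)=\sum_ig(W_i)-\bar W\sum_ig'(W_i)+O(R\bar W^2).
\]
By \eqref{orth}, $Eg'(W_i)=O(R^{-1/2})$, so $\sum_ig'(W_i)$ is $O(R^{1/2})$ in $L^4$. The last two terms are therefore $O(1)$ in $L^2$. The first has variance $R\{E_\gamma g^2_{\gamma,\infty}(\xi_\infty)+o(1)\}$, and the left side has mean zero. This proves \eqref{b3}.
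\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:est}}]
We can write $B_l(\theta)=\sum_q\alpha_{q,R}(\theta)B_{l,q}$, where the vectors $(B_{l,q})_q$ are uniformly bounded and independent over $l$. By Hoeffding's inequality, each average $N^{-1}\sum_lB_{l,q}$ is within $N^{-1/4}$ of its mean, outside an event of probability $Ce^{-c\sqrt N}=o(K^{-2})$. Off this event, Lemma \ref{L:block} gives
\[
\Psi(\gamma)=o(1),\qquad \sup_{\theta\in\Gamma}|\Psi'(\theta)-D(\theta,\gamma)|=o(1),
\]
with non-random bounds. Hence $\Psi$ has a unique zero, $\hat\gamma-\gamma=o(1)$, and
\begin{equation}\label{lin}
\hat\gamma-\gamma=-(1+o(1))\,\Psi(\gamma)/D(\gamma,\gamma).
\end{equation}
Part a) follows from \eqref{lin} and \eqref{b2}. Part b) follows from \eqref{b3} and $NR\sim k/(1+\eps)$, where Minkowski's inequality handles dependent stations.

In part c), the summands $B_l(\gamma)/N$ are bounded by $C/N=o(s_n)$, and $E\Psi(\gamma)=o(s_n)$. Lindeberg's theorem and \eqref{lin} give $(\hat\gamma-\gamma)/s_n\stackrel d\to N(0,1)$. The variable $N^{-2}\sum_lB_l(\gamma)^2$ has mean $\Var\Psi(\gamma)+O(e_n^2/N)$ and variance $O(s_n^2/N^2)=o(s_n^4)$. Replacing $\gamma$ by $\hat\gamma$ changes its square root by at most $C|\hat\gamma-\gamma|/\sqrt N=o_P(s_n)$. Thus $\hat s_n/s_n\to1$ in probability.
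\end{proof}

Let $f=f_\gamma$ be the density of $W$, so that $f(w)=e^w(1+\gamma e^w)_+^{-1/\gamma-1}$, and let $S:=\partial_\gamma\log f_\gamma$ be its score. On the open support of $f$ put $U:=H_\gamma(e^w)$ and $T:=e^w/(1+\gamma e^w)=(1-U^\gamma)/\gamma$. Then
\begin{equation}\label{score}
S=-\frac{\log U+(1+\gamma)T}{\gamma},\qquad \frac{f'}f=1-(1+\gamma)T,\qquad T'=T(1-\gamma T).
\end{equation}
By induction,
\begin{equation}\label{poly}
f^{(r)}/f=(-1)^r\prod_{i=1}^r(1+i\gamma)\;T^r+(\text{a polynomial in $T$ of lower degree}).
\end{equation}
Under $f$ the variable $U$ is uniform, so $T^r\in L^2(f)$ if and only if $2r\gamma>-1$.

Differentiating $E_\theta g_{\theta,\infty}(\xi_\infty)=0$, and using \eqref{orth} with $r=1$ for the centring in $\xi_\infty$, gives
\begin{equation}\label{Dscore}
D(\gamma,\gamma)=-E_\gamma\bigl[g_{\gamma,\infty}(\xi_\infty)S(W_1)\bigr].
\end{equation}
In particular, every system has $v(\gamma)>0$.

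\begin{proof}[\textbf{Proof of Corollary \ref{C:test}}]
The variables $\sqrt{R/N}\,B_l(\gamma)$ are independent and uniformly $o(1)$. By Lemma \ref{L:block} their means are $o(1/N)$ and their variances are $\{E_\gamma g^2_{\gamma,\infty}(\xi_\infty)+o(1)\}/N$, uniformly in $l$. So their partial sums converge to a non-zero multiple of a Wiener process. By \eqref{b1} and Kolmogorov's inequality, $N^{-1}\sum_{l\le Nt}B_l'(\theta)\to tD(\theta,\gamma)$ in probability, uniformly in $t$ and $\theta$. With \eqref{lin} this yields, uniformly in $t$,
\[
\sum_{l\le Nt}B_l(\hat\gamma)=\sum_{l\le Nt}B_l(\gamma)-t\sum_{l\le N}B_l(\gamma)+o_P\bigl(\sqrt{N/R}\bigr).
\]
The normalization was treated in the proof of Theorem \ref{T:est} c).
\end{proof}

The next lemma is the source of the product in \eqref{V}.

\begin{lem}\label{L:dist}
Let $J\ge1$ and $2J\gamma>-1$. The squared distance in $L^2(f)$ from $S$ to the span of $f^{(r)}/f$, $0\le r\le J$, equals $1/V_J(\gamma)$. It is unchanged if $r=0$ is left out.
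\end{lem}

\begin{proof}
The last claim holds because $S$ and the functions $f^{(r)}/f$, $1\le r\le J$, have mean zero. By \eqref{poly}, the span consists of all polynomials in $T$ of degree at most $J$.

If $\gamma=0$, then $T$ is standard exponential and $S=T^2/2-T$. The squared distance is $E(T^2/2-2T+1)^2=1$ for $J=1$, and it is zero for $J\ge2$.

If $\gamma\ne0$, the span is that of $1,U^\gamma,\ldots,U^{J\gamma}$. We use M\"untz's formula (Borwein and Erd\'elyi, 1995, Section 4.2). For distinct $\lambda,\lambda_0,\ldots,\lambda_J>-1/2$, the distance in $L^2(0,1)$ from $U^\lambda$ to the span of the $U^{\lambda_r}$ is
\[
(2\lambda+1)^{-1/2}\prod_{r=0}^J\frac{|\lambda-\lambda_r|}{\lambda+\lambda_r+1}.
\]
Take $\lambda_r=r\gamma$, divide by $\lambda$ and let $\lambda\downarrow0$. As $(U^\lambda-1)/\lambda\to\log U$ in $L^2$, the distance from $\log U$ to the span is $\prod_{r=1}^J|r\gamma|/(1+r\gamma)$. By \eqref{score}, the distance from $S$ is this number divided by $|\gamma|$.
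\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:sys}}]
Let $\mathcal N$ consist of the $g\in C_c^\infty(\real)$ with $E_\gamma g^{(r)}(W)=0$ for $0\le r\le J$. Let $\bar S$ be the projection of $S$ on the closure of $\mathcal N$ in $L^2(f)$. The linear functional $g\mapsto\int g\,(S-\bar S)f$ vanishes on $\mathcal N$, so it is a linear combination of the functionals that define $\mathcal N$. Hence, for some constants $t_r$,
\[
(S-\bar S)f=\sum_{r=0}^Jt_rf^{(r)}\qquad\text{as distributions on }\real .
\]

We claim that $t_r=0$ whenever $2r\gamma\le-1$. Otherwise $\gamma<0$, and the largest $r$ with $t_r\ne0$ satisfies $2r\gamma\le-1$. Put $\alpha:=-1/\gamma$. If $\alpha\notin\{1,\ldots,r\}$, then \eqref{poly} shows that $S-\bar S$ is a polynomial of exact degree $r$ in $T$, and this is not in $L^2(f)$. If $\alpha\in\{1,\ldots,r\}$, then $f^{(\alpha-1)}$ jumps at the endpoint of the support. The right side then contains a non-zero multiple of the $(r-\alpha)$-th derivative of a point mass, whereas the left side is a function. Both cases are impossible, which proves the claim.

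Lemma \ref{L:dist} now gives $\int\bar S^2f\ge1/V_J(\gamma)>0$. So there is a $g\in\mathcal N$ with $\int gSf=1$ and $\int g^2f\le(1+\eps)V_J(\gamma)$.

The distributions $f,f',\ldots,f^{(J)}$ are linearly independent, as their Fourier transforms show. We can therefore choose $\phi_0,\ldots,\phi_J\in C_c^\infty(\real)$ such that $\bigl(E_\gamma\phi_q^{(r)}(\xi_\infty)\bigr)_{r,q}$ is the identity matrix. Put
\[
g_{\theta,R}:=g(\,\cdot+E_\gamma W)+\sum_{q=0}^J\alpha_{q,R}(\theta)\phi_q ,
\]
where the coefficients solve the linear equations \eqref{orth}. By \eqref{C1}, the solution is unique for $\theta$ near $\gamma$ and $R$ large, and it converges in $C^1$. It vanishes at $(\theta,R)=(\gamma,\infty)$. Thus \eqref{Dscore} gives $D(\gamma,\gamma)=-1$, and $v(\gamma)=\int g^2f$. By continuity, $D<0$ on $\Gamma^2$ if $\Gamma$ is short enough.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main} a) Lower bound}]
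We use random trends that change between successive tail observations. Let $\eta>0$ be small. Divide $[0,1]$ into $\lceil k^{1+\eta}\rceil$ cells of equal length, and put
\[
\psi(t):=\min\bigl\{1,\ k^{1+2\eta}\operatorname{dist}(t,\text{cell endpoints})\bigr\},\qquad\psi_i:=\psi(i/n).
\]
If $\kappa(1+2\eta)<1$, each cell contains $(1+o(1))k^{-\eta}/p$ days, and a fraction $O(k^{-\eta})$ of them has $\psi_i<1$. To every pair of a station and a cell we attach an independent copy of a variable $Q$, and on that cell we set $\delta(t):=Q\psi(t)$. If all copies satisfy $|Q|\le\Delta$, then
\begin{equation}\label{hold}
|\delta(t)-\delta(t')|\le2\Delta k^{\beta+2\eta}|t-t'|^\beta .
\end{equation}
Given the copies of $Q$, all observations will be independent. We drop the index $j$.

\medskip\noindent\emph{(A) The case $\zeta(\gamma_0)>0$.}
Let $J$ be the largest $r$ occurring in the product \eqref{V} at $\gamma_0$, with $J=1$ if the product is empty. By Lemma \ref{L:dist} there are $t_1,\ldots,t_J$ such that, at $\gamma_0$,
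\begin{equation}\label{least}
\int\Bigl(S+\sum_{r=1}^Jt_r\frac{f^{(r)}}f\Bigr)^2f=\frac1{V(\gamma_0)} .
\end{equation}
Put $\Delta:=k^{-\beta-3\eta}p^{\gamma_0}$ and $d:=\Delta k^{-\eta}$. Both tend to zero at a polynomial rate. The density $h(z):=1/\{\pi d\cosh(z/d)\}$ satisfies $|h^{(r)}|\le Cd^{-r}h$ for $r\le J$. Fix $M>0$. For $|\theta|\le M/\sqrt K$, let $\gamma:=\gamma_0+\theta$ and
\[
h_\theta:=h+\theta\sum_{r=2}^Jt_rh^{(r)} .
\]
Every $r$ in this sum has $2r\zeta(\gamma_0)<1$. So for small $\eta$ we have $h_\theta/h\to1$ uniformly, and $h_\theta$ is a probability density.

Let $Q$ have density $h_\theta$. With probability $1-p$, let $X_i$ be uniform on $(-1,0)$. With probability $p$, let it be generalized Pareto with index $\gamma$ and scale $\exp\{\delta(i/n)-t_1\theta\}$.

With probability tending to one, all copies satisfy $|Q|\le\Delta$. We check that the conditional law then belongs to $\mathcal P_n(\gamma)$. The conditions are invariant under a change of scale, so we may ignore the factor $e^{-t_1\theta}$.

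If $\gamma_0\ne0$, let $\bar\Delta:=\Delta\operatorname{sign}\gamma_0$ and take the threshold $u(t):=(e^{\bar\Delta}-e^{\delta(t)})/\gamma\in[0,C\Delta]$. It is exceeded with probability $p(1+O(\Delta))$, and the excess is generalized Pareto with scale $e^{\bar\Delta}$. So (iii) holds with $\sigma:=e^{\bar\Delta}/a_n$ and $\mu:=u-\sigma b_n$. By \eqref{hold}, (ii) holds with the constant $Ca_n\Delta k^{\beta+2\eta}=O(k^{-\eta})$.

If $\gamma_0=0$, take $u:=0$, $\sigma:=e^\delta/a_n$ and $\mu:=-\sigma b_n$. Then (iii) holds, and (ii) holds with a constant $O(k^{-\eta}\log n)$.

Next we bound the Fisher information for $\theta$ in one cell, with $Q$ unobserved. The law of $I:=\{i:X_i>0\}$ does not depend on $\theta$. Given $I$, the variables $w_i=\log X_i$, $i\in I$, have density $\int\Lambda h_\theta\,dz$, where
\[
\Lambda:=\prod_{i\in I}f_{\gamma}(w_i+t_1\theta-\psi_iz).
\]
Since $2J\gamma_0>-1$, the density $f_\gamma$ has $J$ bounded continuous derivatives in $w$, and one in $\gamma$. Integration by parts gives
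\[
\partial_\theta\int\Lambda h_\theta\,dz=\int S^*\Lambda h_\theta\,dz,\qquad
S^*:=\frac{\partial_\theta\Lambda}{\Lambda}+\frac h{h_\theta}\sum_{r=2}^Jt_r\frac{(-\partial_z)^r\Lambda}{\Lambda}.
\]
The score is thus the conditional expectation of $S^*$ given the data, and the information is at most $E(S^*)^2$.

If $I$ is empty, then $S^*=0$. In general $E\{(S^*)^2\mid I\}\le C|I|^{2J}$, by Leibniz' rule and conditional independence. If $I=\{i\}$ and $\psi_i=1$, then
\[
S^*=S+t_1\frac{f'}f+\frac h{h_\theta}\sum_{r=2}^Jt_r\frac{f^{(r)}}f ,
\]
evaluated at a variable with density $f_\gamma$. By \eqref{score} and \eqref{poly}, the functions $S$ and $f^{(r)}/f$, written in terms of $U$, are continuous in $\gamma$ as elements of $L^2(0,1)$. So \eqref{least} gives $E\{(S^*)^2\mid I\}=1/V(\gamma_0)+o(1)$ in this case.

Now $|I|$ is binomial with mean $(1+o(1))k^{-\eta}$. Singletons with $\psi_i<1$ and sets with $|I|\ge2$ therefore contribute $O(k^{-2\eta})$ to $E(S^*)^2$. Summing over cells and stations, the total information is at most $K\{1/V(\gamma_0)+o(1)\}$, uniformly in $\theta$.

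We apply the van Trees inequality (Gill and Levit, 1995). If a density is absolutely continuous in $\theta\in[-w,w]$ and has information at most $\mathcal I$, then the Bayes quadratic risk for the prior $w^{-1}\cos^2(\pi\theta/(2w))$ is at least $1/(\mathcal I+\pi^2/w^2)$. Here $w=M/\sqrt K$.

Projecting $\tilde\gamma$ on $[\gamma_0-w,\gamma_0+w]$ does not increase its loss, and it bounds $K(\tilde\gamma-\gamma)^2$ by $4M^2$. So the event that some $|Q|$ exceeds $\Delta$ contributes $o(1)$ to the normalized Bayes risk. Hence the limit inferior in the theorem is at least $1/\{1/V(\gamma_0)+\pi^2/M^2\}$. Let $M\to\infty$. The argument includes the case $\gamma_0=0$, $J\ge2$, in which $V(\gamma_0)=\infty$.

\medskip\noindent\emph{(B) The case $\zeta(\gamma_0)<0$.}
Now $\gamma_0<0$ and $\alpha:=-1/\gamma_0>2$. For $z\in[0,1]$, let $P_z$ be the law with density $p\alpha(x-z)_+^{\alpha-1}$ on $(0,2)$ and with the remaining mass spread uniformly over $(2,3)$. Put $\lambda:=K^{-1/2}k^{\eta/4}$. Let $Q$ have density $\lambda z^{\lambda-1}$ on $(0,1)$, so that $EQ\le\lambda$. We compare two hypotheses.

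Under the first, $-X_i$ has law $P_{\delta(i/n)}$. The threshold $u:=-\delta-1$ is exceeded with probability $p$, and the excess is generalized Pareto with index $\gamma_0$ and scale $|\gamma_0|$. Take $\sigma:=|\gamma_0|/a_n$ and $\mu:=u-\sigma b_n$. By \eqref{hold}, (ii) holds with the constant $Ca_nk^{\beta+2\eta}=K^{\zeta(\gamma_0)+o(1)}k^{2\eta}$, which tends to zero for small $\eta$. So every realization of the trend gives a law in $\mathcal P_n(\gamma_0)$.

Under the second hypothesis, all $-X_i$ are independent with law $\bar P:=EP_Q$. For $0\le x\le1$,
\[
\bar P(0,x)=pE(x-Q)_+^\alpha=p\,x^{\alpha+\lambda}E(1-Q)^\alpha,\qquad E(1-Q)^\alpha=1+O(\lambda).
\]
So this law belongs to $\mathcal P_n(\gamma_1)$, with constant $\mu$ and $\sigma$, where $\gamma_1:=-1/(\alpha+\lambda)$.

On $(0,2)$ we have $dP_z/dP_0=(1-z/x)_+^{\alpha-1}$, which is within $(\alpha-1)z/x$ of $1$. Also $d\bar P/dP_0\ge2^{1-\alpha}P(Q\le x/2)\ge cx^\lambda$ there. On $(2,3)$ we have $1\le dP_z/dP_0\le1+Cpz$. Since $\alpha>2$, it follows that the norm of $d(P_z-P_0)/d\bar P$ in $L^2(\bar P)$ is at most $C\sqrt p\,z$. By Minkowski's inequality, $\varphi_z:=dP_z/d\bar P-1$ then satisfies
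\[
\|\varphi_z\|\le C\sqrt p\,(z+\lambda).
\]
Moreover $\int\varphi_z\,d\bar P=0$, and the average $E\varphi_Q$ over $Q$ is the zero function.

In one cell, the likelihood ratio of the first hypothesis to the second is $E\prod_i\{1+\varphi_{Q\psi_i}(x_i)\}$, with the expectation over $Q$. Expanding the product gives orthogonal terms, indexed by sets $I$ of days. The $\chi^2$-divergence of the cell is therefore
\[
\sum_{I\ne\emptyset}\Bigl\|E\prod_{i\in I}\varphi_{Q\psi_i}(x_i)\Bigr\|^2 .
\]
Each term is at most $(Cp)^{|I|}\lambda^2$, and the term $I=\{i\}$ vanishes if $\psi_i=1$. The sum is thus $O(\lambda^2k^{-2\eta})$. Over all cells and stations these divergences add up to $O(K\lambda^2k^{-\eta})=O(k^{-\eta/2})$.

Hence the total variation distance between the two hypotheses tends to zero. Every estimator then has mean squared error at least $c(\gamma_1-\gamma_0)^2\ge c\lambda^2$ under one of them. Since $K\lambda^2=k^{\eta/2}\to\infty$, the proof is complete.
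\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main} b) Upper bound}]
Fix $\eps\in(0,1)$. For $\gamma_0\in\Gamma_0$ put $J:=1\vee\lfloor1/(2\zeta(\gamma_0))\rfloor$. Then $2(J+1)\zeta(\gamma_0)>1$, and $V_J(\gamma_0)=V(\gamma_0)$ because $\gamma_0$ is not critical. The function $V$ is continuous at $\gamma_0$; note that the $r$-th factor in \eqref{V} equals one when $2r\gamma=-1$. So Theorem \ref{T:sys} provides a system of order $J$ on an interval centred at $\gamma_0$, throughout which $2(J+1)\zeta>1$ and $v\le(1+2\eps)V$. By Theorem \ref{T:est}, its estimator satisfies
\begin{equation}\label{patch}
K\,E(\hat\gamma-\gamma)^2\le(1+\eps)(1+2\eps)V(\gamma)+o(1),
\end{equation}
uniformly on compact subsets of the interior of the interval. This remains true if the first block is left out. The middle thirds of finitely many such intervals cover $\Gamma_0$.

We select an interval with the first block at the first station. The upper quartile of a generalized Pareto law is $2^\gamma+1$ times its median. Let $\check\gamma$ be the point of $\Gamma_0$ for which $2^{\check\gamma}+1$ is closest to the corresponding ratio for the $R$ excesses. By the proof of Lemma \ref{L:block}, on the event $G$ these excesses are conditionally independent. Up to a common scale, their survival functions converge uniformly to $H_\gamma$. Hoeffding's inequality gives $P(|\check\gamma-\gamma|>x)\le Ce^{-cR}=o(1/K)$ for every fixed $x>0$.

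Choose an interval whose middle third contains $\check\gamma$, and compute its estimator from the remaining blocks. These blocks are independent of $\check\gamma$, and the loss $(\hat\gamma-\gamma)^2$ is bounded. So the resulting estimator satisfies \eqref{patch} uniformly over $\gamma\in\Gamma_0$ and $P\in\mathcal P_n(\gamma)$. Letting $\eps$ tend to zero sufficiently slowly with $n$ yields $\gamma_n^*$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BH} Bladt, M. and Henningsen, T. (2026). Censored heteroscedastic extremes. arXiv:2608.09736.

\bibitem{BE} Borwein, P. and Erd\'elyi, T. (1995). \emph{Polynomials and Polynomial Inequalities}. Springer.

\bibitem{BJ} B\"ucher, A. and Jennessen, T. (2024). Statistics for heteroscedastic time series extremes. \emph{Bernoulli}, 30:46--71.

\bibitem{CD} Chavez-Demoulin, V. and Davison, A.~C. (2005). Generalized additive modelling of sample extremes. \emph{J. R. Statist. Soc. C}, 54:207--222.

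\bibitem{CZ} Chen, L. and Zhou, C. (2026). High-dimensional inference for extreme value indices. arXiv:2407.20491.

\bibitem{DGG} Daouia, A., Gardes, L. and Girard, S. (2013). On kernel smoothing for extremal quantile regression. \emph{Bernoulli}, 19:2557--2589.

\bibitem{DS} Davison, A.~C. and Smith, R.~L. (1990). Models for exceedances over high thresholds. \emph{J. R. Statist. Soc. B}, 52:393--442.

\bibitem{D} Drees, H. (2001). Minimax risk bounds in extreme value theory. \emph{Ann. Statist.}, 29:266--294.

\bibitem{EFHNZ} Einmahl, J.~H.~J., Ferreira, A., de Haan, L., Neves, C. and Zhou, C. (2022). Spatial dependence and space-time trend in extreme events. \emph{Ann. Statist.}, 50:30--52. arXiv:2003.04265.

\bibitem{EHZ} Einmahl, J.~H.~J., de Haan, L. and Zhou, C. (2016). Statistics of heteroscedastic extremes. \emph{J. R. Statist. Soc. B}, 78:31--51.

\bibitem{EH} Einmahl, J.~H.~J. and He, Y. (2023). Extreme value inference for heterogeneous power law data. \emph{Ann. Statist.}, 51:1331--1356.

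\bibitem{FH} Feuerverger, A. and Hall, P. (1999). Estimating a tail exponent by modelling departure from a Pareto distribution. \emph{Ann. Statist.}, 27:760--781.

\bibitem{GL} Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.

\bibitem{GSU} Girard, S., Stupfler, G. and Usseglio-Carleve, A. (2021). Extreme conditional expectile estimation in heavy-tailed heteroscedastic regression models. \emph{Ann. Statist.}, 49:3358--3382.

\bibitem{HZ} de Haan, L. and Zhou, C. (2021). Trends in extreme value indices. \emph{J. Amer. Statist. Assoc.}, 116:1265--1279.

\bibitem{HT} Hall, P. and Tajvidi, N. (2000). Nonparametric analysis of temporal trend when fitting parametric models to extreme-value data. \emph{Statist. Sci.}, 15:153--167.

\bibitem{HH} Hu, Y. and Hou, Y. (to appear). Two sample tests for bivariate heteroscedastic extremes with a changing tail copula. \emph{Statist. Sinica}.

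\bibitem{MW} M\"uller, U.~K. and Wang, Y. (2017). Fixed-$k$ asymptotic inference about tail properties. \emph{J. Amer. Statist. Assoc.}, 112:1334--1343.

\bibitem{OSZ} Oorschot, J., Segers, J. and Zhou, C. (2023). Tail inference using extreme U-statistics. \emph{Electron. J. Stat.}, 17:1113--1159.

\bibitem{SGWH} Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. \emph{Ann. Statist.}, 48:3589--3618.

\bibitem{S} Smith, R.~L. (1987). Estimating tails of probability distributions. \emph{Ann. Statist.}, 15:1174--1207.

\bibitem{WBCL} Wang, L., Brown, L.~D., Cai, T.~T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. \emph{Ann. Statist.}, 36:646--664.

\bibitem{WL} Waterman, R.~P. and Lindsay, B.~G. (1996). Projected score methods for approximating conditional scores. \emph{Biometrika}, 83:1--13.

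\end{thebibliography}

\end{document}
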